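\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\mathbf x}\newcommand{\y}{\mathbf y}\newcommand{\rr}{\mathbf r}
\newcommand{\e}{\mathbf e}\newcommand{\kk}{\mathbf k}\newcommand{\q}{\mathbf q}
\newcommand{\uu}{\mathbf u}\newcommand{\vv}{\mathbf v}\newcommand{\U}{\mathbf U}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Intensity correlations of single modes in chaotic plates without the Gaussian hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Berry conjecture identifies the field correlator of a chaotic eigenmode with the imaginary part of the Green's function. Intensity correlators have been derived from it by also assuming Gaussian statistics. We remove that assumption for elastic plates with any number of propagating branches. If the field correlator has the conjectured limit, the intensity correlator of a single mode is the Gaussian one plus explicit Bessel terms, whose weights are asymptotically nonnegative and sum to the excess kurtosis. The main step is a proof that four-wave resonances between different branches contribute nothing. For single-branch flexural modes of a three-dimensional plate with an ergodic outline we also establish the field correlator, so that the result holds unconditionally for almost all such modes.
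\end{abstract}

\maketitle

Berry's conjecture of 1977 models a high eigenmode of a chaotic billiard as a random sum of plane waves \cite{Berry}. It makes two separate claims. The field correlator of one mode, averaged over position, is $J_0(kr)$. The mode is also Gaussian, so that its intensity correlator is $1+2J_0^2(kr)$. Prompted by measurements on elastic plates \cite{Schaadt}, Akolzin and Weaver replaced $J_0$ by the imaginary part of the Green's tensor \cite{AW}. This is exact after a frequency or ensemble average, and they conjectured it for single modes. Taking the statistics to be Gaussian, they then obtained the intensity correlator of a plate with any number of branches.

Later treatments of plates keep the Gaussian assumption \cite{MS}, and the standard corrections to it concern averages over disorder \cite{Mirlin}. For scalar waves in ergodic billiards, quantum ergodicity gives the field correlator of almost every mode \cite{GL,ZZ}, and a dynamical criterion is known when rays split \cite{JSS}. These are statements of second order. At fourth order, Zhu has recently obtained the Gaussian moment for Hecke--Maass forms \cite{Zhu}. That work combines equidistribution and arithmetic estimates with a classical fact \cite{Zygmund}: four coplanar wavevectors of equal length sum to zero only by cancelling in pairs.

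This fact fails as soon as a plate has two branches. The wavevectors then close into a two-parameter family of quadrilaterals that are not parallelograms. Their contribution can be as large as that of the pairs, and it depends on relative phases that the field correlator does not record. We prove that the conjectured field correlator nevertheless forces it to vanish. This determines the intensity correlator of a single mode.

Consider a homogeneous isotropic plate $R\Omega\times(-h,h)$ with free faces. Its size $R$ tends to infinity, while the thickness stays comparable to the wavelength. In-plane position is $\x=R\y$, with $\y\in\Omega$. Fix the up/down parity, and let $\mathcal A(\xi)$ be the Navier operator across the thickness at in-plane wavevector $\xi$. We call $\omega>0$ \emph{regular} if $\omega^2$ is an eigenvalue of $\mathcal A(\xi)$ on finitely many circles $|\xi|=k_a>0$ and nowhere else, and is simple there, with nonzero group velocity. The circles are the Rayleigh--Lamb and horizontal shear branches \cite{Graff}. We also require that no sum $\pm k_a\pm k_b\pm k_c\pm k_d$ vanish unless its terms cancel in pairs. This is automatic for one branch, and for two it excludes only the ratio $3$.

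A detector of fixed polarization records $w(\x)=\hat{\mathbf p}\cdot\uu(\x,h)$. Spatial averages are taken over a \emph{window}, a smooth $\chi\ge0$ of unit integral with compact support in $\Omega$:
\[
\av F=\int\chi(\y)F(R\y)\,d\y .
\]
Let $\mathbf G^\infty$ be the surface Green's tensor of the infinite plate for the chosen parity. Assuming that the detector sees some branch, we put
\begin{equation}
C(\rr)=\frac{\hat{\mathbf p}\cdot\Im\mathbf G^\infty(\rr)\cdot\hat{\mathbf p}}{\hat{\mathbf p}\cdot\Im\mathbf G^\infty(0)\cdot\hat{\mathbf p}}
=\sum_a\int_0^{2\pi}S_a(\theta)e^{ik_a\e(\theta)\cdot\rr}\,d\theta ,
\end{equation}
where $\e(\theta)=(\cos\theta,\sin\theta)$. With $\theta$ measured from the in-plane part of $\hat{\mathbf p}$, one has $2\pi S_a=\alpha_a+\beta_a\cos2\theta$ and $\sum\alpha_a=1$. The multi-mode formula of Ref.~\cite{AW} reads
\begin{equation}
I_G(r)=1+2\,\overline{C(\rr)^2}
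=1+2\Bigl[\sum_a\alpha_aJ_0(k_ar)\Bigr]^2+\Bigl[\sum_a\beta_aJ_2(k_ar)\Bigr]^2,\label{IG}
\end{equation}
the overbar being an average over the direction of $\rr$. The part of the signal on branch $a$ is
\[
w_a=\prod_{b\ne a}\frac{\nabla^2+k_b^2}{k_b^2-k_a^2}\,w,\qquad \sum_aw_a=w .
\]

\medskip\noindent\textbf{Theorem 1.} \emph{Take a sequence of real modes with $R\to\infty$, $\int|\uu|^2=O(R^2)$, and frequencies tending to a regular value. Suppose that for every window and every $\rr$,}
\begin{equation}
\av{w(\x)w(\x+\rr)}\to C(\rr).\label{B}
\end{equation}
\emph{Fix a window and rescale each mode so that $\av{w^2}=1$. Then, uniformly for bounded $r$, the intensity correlator $I(r)=\overline{\av{w(\x)^2w(\x+\rr)^2}}$ satisfies}
\begin{equation}
I(r)=I_G(r)+\sum_{a\le b}\kappa_{ab}D_{ab}(r)+o(1),\qquad
D_{ab}(r)=\frac{1+J_0((k_a-k_b)r)+J_0((k_a+k_b)r)}3 .\label{main}
\end{equation}
\emph{Here the $k_a$ are the wavenumbers at the mode's own frequency, and}
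\[
\kappa_{aa}=\av{w_a^4}-3\av{w_a^2}^2,\qquad
\kappa_{ab}=6\av{w_a^2w_b^2}-6\av{w_a^2}\av{w_b^2}\quad(a<b).
\]
\emph{Moreover $\liminf\kappa_{ab}\ge0$ for all $a\le b$.}

\medskip
No bound on fourth moments is assumed, and the error is $o(1)$ even if they diverge. Setting $r=0$ shows that the kurtosis $K=I(0)$ is $3+\sum\kappa_{ab}+o(1)$. Hence $K$ is asymptotically at least $3$, and \emph{the Gaussian formula (\ref{IG}) holds at all separations if and only if $K\to3$}.

To derive the theorem, cut the window into pieces supported in small discs. On each disc, Appendix~\ref{appA} gives
\begin{equation}
w_a(\x)=R^{1/2}\int f_a(\theta)e^{ik_a\e(\theta)\cdot\x}\,d\theta+O(R^{-\infty}),\label{H}
\end{equation}
with $f_a$ bounded in $L^2$ and $f_a(\theta+\pi)=f_a(\theta)^*$. Assign a branch to each of four factors $j=1,\dots,4$, and write $f_j$ and $\kk_j=k_j\e(\theta_j)$ for its amplitude and wavevector. Every quartic average is a sum, over assignments, of forms
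\begin{equation}
Q[m]=R^2\int m(\theta)\,\hat\chi(R\q)\prod_{j=1}^4f_j(\theta_j)\,d\theta_j,\qquad \q=\kk_1+\kk_2+\kk_3+\kk_4,\label{Q}
\end{equation}
where $\hat\chi(\mathbf t)=\int\chi(\y)e^{i\mathbf t\cdot\y}d\y$. Appendices~\ref{appB} and \ref{appC} prove the following deterministic form of Wick's rule.

\medskip\noindent\textbf{Proposition.} \emph{Under the hypotheses of Theorem 1, let $m$ be Lipschitz and vanish wherever $\q=0$ with all four wavevectors collinear. Then $Q[m]=O(\|m\|_{\rm Lip})$, and}
\begin{equation}
Q[m]\to\sum_{\rm pairings}\iint m\,S_a(\theta)S_b(\theta')\,d\theta\,d\theta' .\label{Wick}
\end{equation}
\emph{A pairing joins two factors on one branch $a$, in directions $\theta$ and $\theta+\pi$, and the other two on one branch $b$, in directions $\theta'$ and $\theta'+\pi$.}

\medskip
After symmetrization, $I(r)$ corresponds to $m_r=\frac16\sum_{i<j}J_0(r|\kk_i+\kk_j|)$. By regularity, a collinear quadruple with $\q=0$ consists of $\pm k_a\e$ and $\pm k_b\e$, and there $m_r=D_{ab}(r)$. The Proposition therefore applies to
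\[
I(r)-\sum_a\av{w_a^4}D_{aa}(r)-6\sum_{a<b}\av{w_a^2w_b^2}D_{ab}(r).
\]
This combination tends to its Gaussian value, in which $I$, $\av{w_a^4}$ and $\av{w_a^2w_b^2}$ become $I_G$, $3\alpha_a^2$ and $\alpha_a\alpha_b$. Since $\av{w_a^2}\to\alpha_a$, we obtain (\ref{main}). The Lipschitz bound gives uniformity in $r$ and allows for the drift of the wavenumbers.

For the sign of $\kappa_{ab}$, work on one disc and put $X=w_aw_b-\delta_{ab}\alpha_a$. Form $Y$ by inserting a factor $\eta(\theta-\theta')$ in the double integral that (\ref{H}) gives for $w_aw_b$. Here $\eta$ is smooth and even, lies in $[0,1]$, and vanishes near $0$ and $\pi$. Then $Y$ is real, $\av Y\to0$, and (\ref{Wick}) yields
\[
\av{X^2}\ge2\av{XY}-\av{Y^2}\to(1+\delta_{ab})\iint(2\eta-\eta^2)S_aS_b .
\]
Letting $\eta$ increase to $1$ gives $\liminf\av{X^2}\ge(1+\delta_{ab})\alpha_a\alpha_b$. Averaging over the discs completes the derivation.

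The extra terms in (\ref{main}) cannot be removed using (\ref{B}) and the plate equations alone. A sum of plane waves in generic directions, with weights approximating the $S_a$ and with their number growing slowly enough, satisfies (\ref{B}) and has $K\to3$. Add a Gaussian beam through the window, of width $R^{1/2}$ and peak amplitude $tR^{3/16}$, with $0\le t\le1$. Its mean square is $O(R^{-1/8})$, so (\ref{B}) survives. Its mean fourth power is of order $t^4R^{1/4}$. By continuity in $t$, every limit of $K$ in $[3,\infty]$ occurs. These fields ignore the condition at the rim, as does the proof of Theorem 1. That fourth moments detect narrow beams is well known \cite{Sogge}.

When there is one branch, hypothesis (\ref{B}) can itself be proved (Appendix~\ref{appD}).

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\Omega$ be a bounded, piecewise smooth Lipschitz domain with ergodic billiard flow, and let the rim be free or clamped. Let $\Lambda$ be a compact interval of regular frequencies, of positive length, with one flexural branch. There are at least $cR^2$ flexural modes in $\Lambda$ for large $R$, with $c>0$. From any real orthogonal basis of them one can discard $o(R^2)$ so that the rest, normalized by $\int|\uu|^2=R^2|\Omega|$, satisfy}
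\begin{equation}
\av{\uu(\x+\rr,h)\otimes\uu(\x,h)}=\frac{2\omega}{\pi n(\omega)}\,\Im\mathbf G^\infty(\rr)+o(1)\label{QE}
\end{equation}
\emph{for every window and every $\rr$, uniformly over these modes. Here $n=k|dk/d\omega|/2\pi$, and the material has unit density.}

\medskip
Together the two theorems show that almost every such mode obeys
\begin{equation}
I(r)=1+2J_0^2(kr)+\beta^2J_2^2(kr)+(K-3)\,\frac{2+J_0(2kr)}3+o(1),\qquad K\ge3-o(1).\label{flex}
\end{equation}
The first three terms are the flexural formula of Ref.~\cite{AW}, in whose notation $\beta=\nu^2\rho^2/(2+\nu^2\rho^2)$.

Schaadt \emph{et al.} fitted a value $2.93\pm0.05$ at zero separation. By (\ref{flex}), a kurtosis below $3$ cannot persist for typical modes of large plates, Gaussian or not. Akolzin and Weaver suggested reading $2.93$ as the ratio of $I(0)$ to the first minimum. That required $|\nu\rho|=1.06$, against an estimated $0.22$. At the estimated value $\beta$ is negligible, and (\ref{flex}) gives a ratio close to $K/[1+0.59(K-3)]$, which is $2.93$ at $K\approx3.1$. This is only an illustration, since the anomaly is barely significant. A sharper test would be the term in $J_0(2kr)$, whose coefficient is fixed once $K$ is measured.

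To summarize, the field correlator $\Im\mathbf G^\infty$ fixes the intensity correlator of a single plate mode up to finitely many collinear terms of known shape and sign. Two questions are not settled here. We have not proved (\ref{B}) for plates with mode conversion at the rim, and we have not shown that $K\to3$ for typical modes.

\appendix

\section{Plane-wave representation of a mode}\label{appA}

Below, $\lesssim$ hides constants independent of $R$. We pass to subsequences freely, since each limit will be identified. By a partition of unity and a shift of origin, the window may be taken in $|\y|<d$, with the disc $|\y|\le4d$ inside $\Omega$.

The operator $B(\xi)=\prod_a(k_a^2-|\xi|^2)\,[\mathcal A(\xi)-\omega^2]^{-1}$ is smooth in $\xi$, because the zeros cancel the simple poles. By Korn's inequality its derivatives grow no faster than one fixed power of $|\xi|$, so its kernel decays faster than any power of distance. Let $\psi(\x/R)$ be an interior cutoff equal to $1$ near the larger disc. Then
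\[
\prod_a(\nabla^2+k_a^2)(\psi\uu)=B(-i\nabla)\,[\mathcal A(-i\nabla)-\omega^2](\psi\uu),
\]
and the source on the right lies at a distance of order $R$ from that disc. Hence $(\nabla^2+k_a^2)w_a=O(R^{-\infty})$ there. This holds first in a negative Sobolev norm, and then pointwise by interpolation with the elliptic estimates up to the flat faces. Those estimates also bound the mean square of $w_a$. After subtracting the convolution of the error with a real fundamental solution, we may treat $w_a$ as an exact solution,
\[
w_a=\sum_lc_lJ_l(k_a|\x|)e^{il\varphi}.
\]

Debye's asymptotics \cite{Watson} give $\int_0^{4dR}J_l^2(k_ar)\,r\,dr\gtrsim R$ for $|l|\le3k_adR$. The sum of $|c_l|^2$ over this range is therefore $O(R)$. The Riccati form of Bessel's equation gives $tJ_l'(t)/J_l(t)\ge(l^2-t^2)^{1/2}$ for $0<t<|l|$. Hence, for $d'\le4d$, the terms with $|l|\ge k_ad'R$ are exponentially small on any disc of radius less than $d'$. Keeping $|l|\le3k_adR$ and using Bessel's integral, we obtain (\ref{H}) on $|\y|\le2d$, with
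\[
f_a(\theta)=\frac1{2\pi R^{1/2}}\sum_li^{-l}c_le^{il\theta}.
\]

Along a subsequence $f_a$ has a Wigner measure $\mu_a\ge0$ of compact support \cite{Wigner}. That is, for each real $s$,
\begin{equation}
f_a(\theta)f_a(\theta+s/R)^*\,d\theta\rightharpoonup\int_\sigma e^{is\sigma}\mu_a(d\theta,d\sigma),\label{W}
\end{equation}
where $\sigma$ corresponds to $-l/R$. Insert (\ref{H}) and its complex conjugate in the field correlator. Terms from different branches are negligible. In the others put $\theta'=\theta+s/R$. Dominated convergence in $s$ gives the limit
\[
2\pi\sum_a\iint\chi(\y)\,\delta(\sigma-k_a\y\cdot\e^\perp)\,e^{ik_a\e\cdot\rr}\,d\y\,d\mu_a,\qquad\e^\perp=d\e/d\theta .
\]
Comparison with (\ref{B}), for all $\rr$ and all windows in $|\y|<2d$, shows that $\mu_a=S_a\,d\theta\,d\sigma/2\pi$ for $|\sigma|<2k_ad$. Finally, multiply $c_l$ by a smooth cutoff in $|l|/k_adR$ that equals $1$ below $3/2$ and $0$ above $7/4$. Equation (\ref{H}) still holds near the window, $f_a$ has degree $O(R)$, and
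\begin{equation}
\mu_a\lesssim d\theta\,d\sigma\ \text{ everywhere},\qquad\mu_a=\frac{S_a(\theta)}{2\pi}\,d\theta\,d\sigma\ \text{ for }|\sigma|\le k_ad .\label{mu}
\end{equation}
In particular $|f_a|^2d\theta$ converges weakly to a measure of bounded density.

\section{Degenerate and paired quadruples}\label{appB}

Put $s_{ij}=|\sin(\theta_i-\theta_j)|$ and $\gamma=\max s_{ij}$. The $s_{ij}$ obey the triangle inequality. Each quadruple lies within $O(\gamma)$ of a collinear one, where either $m=0$ or $|\q|\gtrsim1$. Thus $|m|\lesssim\gamma+|\q|$ when $\|m\|_{\rm Lip}\le1$.

Fix a small $\epsilon>0$ and call a pair close if $s_{ij}<\epsilon\gamma$. Suppose each of the three splittings of $\{1,2,3,4\}$ into two pairs contains a close pair. These three pairs form a star or a triangle. A star would give $\gamma<2\epsilon\gamma$, which is impossible. For a triangle, say $\{1,2,3\}$, we have $s_{14}\ge(1-\epsilon)\gamma$, and the component of $\q$ normal to $\kk_1$ gives $|\q|\gtrsim\gamma$. So there are two cases.

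In the first, $\gamma\lesssim|\q|$. The weight $R^2|m\hat\chi(R\q)|$ is then $\lesssim R(1+R\gamma)^{-3}$, and its integral over any two angles is $O(1/R)$. By the Cauchy--Schwarz inequality this region contributes $O(1/R)$ to $Q$.

In the second, some splitting has no close pair, say $s_{12},s_{34}\gtrsim\gamma\gtrsim|m|$. The map $(\theta_3,\theta_4)\mapsto\q$ has Jacobian $k_3k_4s_{34}$ and is at most two-to-one. The weight therefore has bounded integral over $(\theta_3,\theta_4)$, and likewise over $(\theta_1,\theta_2)$. Apply Cauchy--Schwarz to $f_1f_2$ and $f_3f_4$. This proves the bound on $Q[m]$. With (\ref{mu}) it also shows that the contribution $Q_E$ of any part of a closed set $E$ of quadruples satisfies
\begin{equation}
\limsup|Q_E|\lesssim\max_{i<j}\,{\rm area}(\pi_{ij}E),\label{small}
\end{equation}
where $\pi_{ij}$ is the projection on $(\theta_i,\theta_j)$.

Let $\Gamma$ be the set $\q=0$ for the limiting wavenumbers. Away from $\Gamma$ the contribution is $O(R^{-\infty})$. Where no two wavevectors are parallel, $\Gamma$ is an analytic surface on which any two angles are local coordinates. It is invariant under rotation, so any three angles are related as in
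\[
\theta_3-\theta_1=g(\tau),\qquad\tau=\theta_2-\theta_1,\qquad g'\ne0,1,
\]
where
\begin{equation}
|k_1+k_2e^{i\tau}+k_3e^{ig(\tau)}|^2=k_4^2 .\label{link}
\end{equation}
Call such a point \emph{curved} if, for each triple of angles,
\begin{equation}
g''\ne0,\qquad\mathcal K=\Bigl(\frac{g''}{g'(g'-1)}\Bigr)'\ne0 .\label{curv}
\end{equation}

Neither expression vanishes on an interval. If $g$ had a constant slope $c$, the left side of (\ref{link}) would contain cosines of frequencies $1$, $|c|$ and $|c-1|$. The largest is the sum of the other two, so its term could not cancel. If $\mathcal K\equiv0$ and $g''\not\equiv0$, then $(g'-1)/g'$ is a nonzero multiple of $e^{c\tau}$, with $c$ real and nonzero. But (\ref{link}) makes $e^{ig}$, and hence $g'$, algebraic in $e^{i\tau}$, whereas $e^{c\tau}$ is not.

A point of $\Gamma$ with two parallel wavevectors is either a pairing or one of finitely many configurations, up to rotation. Near a noncollinear pairing the map $\theta\mapsto\q$ is a submersion, so $\Gamma$ consists of pairings only. Remove from $\Gamma$ the curved points and the noncollinear pairings. What remains is compact and is a countable union of rotation orbits. Its projections have zero area, so (\ref{small}) makes the contribution of a neighborhood of it arbitrarily small. By a smooth partition of unity, it remains to treat $m$ supported near a noncollinear pairing or near a curved point.

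Near a pairing put $\theta_2=\theta_1+\pi+s/R$ and $\theta_4=\theta_3+\pi+t/R$. Then
\[
R\q\to-k_as\,\e^\perp(\theta_1)-k_bt\,\e^\perp(\theta_3),\qquad R|\q|\gtrsim|s|+|t| .
\]
Use (\ref{W}) for each $(s,t)$, and then dominated convergence. The limit of $Q[m]$ is
\[
(2\pi)^2\iiint m\,\chi(\y)\,\delta\bigl(\sigma-k_a\y\cdot\e^\perp(\theta_1)\bigr)\,\delta\bigl(\sigma'-k_b\y\cdot\e^\perp(\theta_3)\bigr)\,d\y\,d\mu_a\,d\mu_b .
\]
By (\ref{mu}) this is the corresponding term of (\ref{Wick}).

\section{Absence of four-wave mixing between branches}\label{appC}

We now show that $Q[m]\to0$ near a curved point. Christ's quadrilinear smoothing inequality \cite{Christ4} does not cover this case. It needs more than $L^2$ control, and it excludes additive relations among the four variables, such as $\sum k_j\cos\theta_j=0$. Indeed, four waves focused on one point do mix, so (\ref{mu}) must be used.

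Take as variables $z=(\theta_1,\theta_2)$, in a small square $P_0$, and $\mathbf t=R\q$. The integral over $z$ is bounded uniformly in $\mathbf t$ by Cauchy--Schwarz, so we may fix $\mathbf t$. The other two angles are then $\theta_j(z)+c_j(z)/R$, where $\theta_j(z)$ solves $\q=0$. Both $\theta_j$ and $c_j$ converge smoothly as $R\to\infty$. Expand $f_j$ in its Taylor series in $c_j/R$. By Bernstein's inequality the $L^2$ norms of $(R^{-1}\partial_\theta)^nf_j$ grow at most geometrically in $n$, so the series converges uniformly in $R$. These derivatives have Wigner measures $\sigma^{2n}\mu_j$, again of bounded density. It therefore suffices to prove
\begin{equation}
\int_{P_0}\eta(z)\prod_{j=1}^4f_j(\theta_j(z))\,dz\to0\label{nomix}
\end{equation}
for continuous $\eta$ and for any $f_j$ of degree $O(R)$, bounded in $L^2$, whose Wigner measures have bounded density.

\emph{Step 1: any three bounded factors decouple.} Let $F_1,F_2,F_3$ be uniformly bounded, weakly convergent sequences. We claim that $F_1(\theta)F_2(\theta+\tau)F_3(\theta+g(\tau))$ converges weakly to the product of the limits. For fixed $g$ this is the trilinear compensated compactness of Joly, M\'etivier and Rauch \cite{JMR,Christ3}. Our $g$ varies with $R$, so we include a proof, by the method of Bourgain and Li \cite{BL}.

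Test against a product of smooth cutoffs and absorb one of them in $F_1$. We may suppose that the $F_j$ have a fixed compact support. Up to a constant, the integral is
\[
\iint\hat F_1(-s-t)\hat F_2(s)\hat F_3(t)M(s,t)\,ds\,dt,\qquad M(s,t)=\int\zeta(\tau)e^{i(s\tau+tg(\tau))}d\tau .
\]
The $\hat F_j$ converge locally uniformly. It is enough to bound each dyadic shell $|(s,t)|\sim\lambda$ by $\lambda^{-1/16}$, uniformly in $R$.

Stationary phase gives $M(\lambda s,\lambda t)=\lambda^{-1/2}A(s,t)e^{i\lambda\Psi(s,t)}+O(\lambda^{-3/2})$. Here $A$ is smooth, and $\Psi=s\tau+tg(\tau)$ at the solution of $s+tg'(\tau)=0$. The remainder contributes $O(1/\lambda)$. Differentiation gives
\[
\Psi_{st}=-\frac{g'}{tg''},\qquad(\partial_s-\partial_t)\Psi_{st}=\frac{g'^2(g'-1)^2}{t^2g''^3}\,\mathcal K\ne0 .
\]
After rescaling, the main term is
\[
T=\iint H_1(s+t)H_2(s)H_3(t)\,A\,e^{i\lambda\Psi}\,ds\,dt,\qquad\|H_j\|_2\lesssim1,
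\]
and we may take $A$ to have small support. Apply Cauchy--Schwarz in $s+t$. The resulting phase $\Psi(s+v,t-v)-\Psi(s,t)$ has a mixed derivative of size $|v|$. H\"ormander's estimate \cite{Hormander} states that an oscillatory operator on $L^2(\mathbb R)$, with large parameter $\lambda|v|$ and nonvanishing mixed derivative, has norm $O((\lambda|v|)^{-1/2})$. Hence
\[
|T|^2\lesssim\int\frac{N_2(v)N_3(v)}{(1+\lambda|v|)^{1/2}}\,dv,\qquad N_j(v)^2=\int|H_j(s+v)H_j(s)|^2ds,
\]
where $\int N_j^2\lesssim1$.

Divide the $s$ axis into intervals of length $\lambda^{-1/2}$. Those on which $\int|H_2|^2>\lambda^{-1/4}$ have total length $O(\lambda^{-1/4})$. That part of $H_2$ has $L^1$ norm $O(\lambda^{-1/8})$ and contributes at most as much to $T$. For the other part, $\int_{|v|<\lambda^{-1/2}}N_2^2\lesssim\lambda^{-1/4}$, so $|T|^2\lesssim\lambda^{-1/8}+\lambda^{-1/4}$. This proves the claim.

\emph{Step 2: large amplitudes are negligible.} Let $E_L\subset P_0$ be the set where some $|f_j(\theta_j(z))|^2$ exceeds $L$. We claim that, for large $L$,
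\begin{equation}
\limsup_{R\to\infty}\int_{E_L}\prod_j|f_j(\theta_j(z))|\,dz\lesssim L^{-1/4}.\label{UI}
\end{equation}
To a dyadic subsquare $P$, with center $z_P$ and side $\ell$, attach four arcs of length $c_0\ell$ centered at the $\theta_j(z_P)$. For a large constant $c_0$, each arc contains $\theta_j(P)$ and lies inside the arc of the parent square. Let $b_j(P)$ be the mean of $|f_j|^2$ over the arc. Select the maximal squares for which some $b_j(P)>L$. They cover $E_L$, and on them every $b_j(P)\le2L$. Since $(\theta_1,\theta_2)$ and $(\theta_3,\theta_4)$ are both coordinate systems, Cauchy--Schwarz gives
\[
\int_P\prod_j|f_j|\lesssim|P|\prod_jb_j(P)^{1/2}.
\]
Let $M_j$ be the uncentered Hardy--Littlewood maximal function of $|f_j|^2$, and put $V_j=\min(M_j,2L)^{2/3}$. Summing over the selected squares bounds the integral in (\ref{UI}) by four terms of the form $\int\prod_jV_j^{3/4}$. In each term, one $V_j$ is restricted to the set $M_j>L$. By H\"older's inequality,
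\begin{equation}
\int_{P_0}\prod_jV_j^{3/4}\le\prod_{i<j<l}\Bigl(\int_{P_0}V_iV_jV_l\Bigr)^{1/4}.\label{Holder}
\end{equation}

Fix an arc $\mathcal I$. The limit of $|f_j|^2$ has bounded density, so for large $R$ its mean over every arc of length at least $|\mathcal I|$ is below a constant independent of $\mathcal I$. Shorter arcs that meet $\mathcal I$ lie in $3\mathcal I$. The weak-type maximal inequality thus gives $|\mathcal I\cap\{M_j>t\}|\lesssim|\mathcal I|/t$. Integrate in $t$, and then shrink $\mathcal I$. The weak limit of $V_j$ is seen to be $O(1)$ pointwise, uniformly in $L$, and that of the restricted $V_j$ is $O(L^{-1/3})$. Step 1 applies to each factor in (\ref{Holder}). Three of them contain the restricted function, which gives (\ref{UI}).

\emph{Step 3: the fourth factor.} Choose $z$ uniformly in $P_0$, and consider the random functions
\[
G_j(s)=f_j(\theta_j(z)+s/R).
\]
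They and their derivatives have bounded mean squares, so their joint law with $z$ is tight in $P_0\times C(\mathbb R)^4$. Pass to a limit, and let $\mathbb E_z$ denote conditional expectation given $z$. By (\ref{UI}), the integral in (\ref{nomix}) tends to $\int\eta(z)\,\mathbb E_z\prod_jG_j(0)\,dz$. For almost every $z$ the limit has three properties, each checked on a countable dense family of tests.

(i) Its law is invariant under the simultaneous shifts $G_j\mapsto G_j(\,\cdot+v\cdot\nabla\theta_j(z))$, $v\in\mathbb R^2$. These come from replacing $z$ by $z+v/R$, which changes the law of $z$ by $o(1)$ in total variation.

(ii) Any three of the $G_j$ are independent. This is Step 1 with $F_j(\theta)=\Phi_j(f_j(\theta+\cdot/R))$, for bounded continuous functionals $\Phi_j$.

(iii) Each $G_j$ has finite second moment, and its correlation function $C_j(s)=\mathbb E_z\,G_j(s)G_j(0)^*$ tends to zero at infinity. Finiteness is Fatou's lemma. The same lemma and the bounded Wigner density give $\mathbb E_z|\int G_j\psi|^2\lesssim\|\psi\|_2^2$ for test functions $\psi$. The spectral measure of $G_j$ thus has a density, and the Riemann--Lebesgue lemma applies.

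Now choose $v\ne0$ with $v\cdot\nabla\theta_4=0$. The other three numbers $v_j=v\cdot\nabla\theta_j$ are nonzero. Put $Y_n=\prod_{j\le3}G_j(nv_j)$. By (ii) and (iii),
\[
\mathbb E_z\,Y_nY_{n'}^*=\prod_{j\le3}C_j((n-n')v_j)\to0\qquad\text{as }|n-n'|\to\infty .
\]
Hence $N^{-1}\sum_{n=1}^NY_n\to0$ in mean square. By (i), $\mathbb E_z\,Y_nG_4(0)$ does not depend on $n$, so it is zero. Taking $n=0$ proves (\ref{nomix}), and with it the Proposition.

\section{Field correlator of flexural modes}\label{appD}

We follow the convexity argument of quantum ergodicity \cite{GL,ZZ}, arranged so that the reflection problem at the rim need not be solved. Let $\mathcal E(\uu,\vv)=(\mathsf C\nabla\uu,\nabla\vv)$ be the elastic energy form, with gradients now three-dimensional. Let $\uu_n$ be the orthonormal modes in $\Lambda$. Write $\omega(\xi)$ and $\U(\xi,x_3)$ for the dispersion law and the normalized thickness profile of the branch.

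\emph{Number of modes.} Let $\omega(\xi_0)=\omega_0$ be the center of $\Lambda$. Cut off $\U e^{i\xi_0\cdot\x}$ smoothly on a large fixed scale $\ell$. The plate holds $cR^2$ disjoint translates of this packet. Any linear combination $\vv$ of them satisfies
\[
|\mathcal E(\vv,\vv')-\omega_0^2(\vv,\vv')|\lesssim\ell^{-1}\|\vv\|\,\|\vv'\|_{H^1}.
\]
If there were fewer modes than packets, some $\vv\ne0$ would be orthogonal to all the $\uu_n$. Let $\vv'$ be its image under the resolvent at $\omega_0^2$. Korn's inequality holds uniformly in $R$, because the plates are uniformly Lipschitz, so $\|\vv'\|_{H^1}\lesssim\|\vv\|$. This gives $1\lesssim\ell^{-1}$, which is false for large $\ell$.

\emph{Energy near the rim.} For a positive weight with $|\nabla\phi|\le\phi$,
\[
\mathcal E(\phi\uu_n,\phi\uu_n)=\omega_n^2\|\phi\uu_n\|^2+(\mathsf C\,\uu_n\otimes\nabla\phi,\uu_n\otimes\nabla\phi).
\]
Hence $\|\nabla(\phi\uu_n)\|\lesssim\|\phi\uu_n\|$. Let $\mathcal M$ replace the value at each point by the mean over an interior cone of height $\epsilon$, chosen from a fixed finite family. Then $\|\vv-\mathcal M\vv\|\lesssim\epsilon\|\nabla\vv\|$. For a small fixed $\epsilon$ we get $\|\phi\uu_n\|\le2\|\mathcal M\phi\uu_n\|$. The Hilbert--Schmidt norm of $\mathcal M\phi$ now gives
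\[
\sum_n\int\phi^2(|\uu_n|^2+|\nabla\uu_n|^2)\lesssim\int\phi^2 .
\]
Take $\phi=1$ within distance $\delta R$ of the rim, decaying exponentially beyond it. The right side is then $O(\delta R^2+R)$.

\emph{Limit of a large family.} Take any family of $N\gtrsim R^2$ of the modes. Along a subsequence their averaged Wigner transforms converge \cite{Wigner}. The wave equation confines the limit to the eigenspace of $\mathcal A(\xi)$ at the mode frequency, and that eigenspace is one-dimensional. Thus, for continuous $g$,
\begin{equation}
\frac1N\sum_ng(\omega_n)\int\chi(\x/R)\,\uu_n(\x+\rr,x_3)\otimes\uu_n(\x,x_3')\,d\x
\to\int g(\omega(\xi))\,\chi(\y)\,e^{i\xi\cdot\rr}\,\U(\xi,x_3)\otimes\U(\xi,x_3')^*\,d\mu ,\label{fam}
\end{equation}
with a scalar measure $\mu(d\y,d\xi)\ge0$. Elliptic estimates bound all derivatives away from the rim, so (\ref{fam}) holds on the faces and for derivatives too. The rim estimate shows that no mass is lost. Bessel's inequality, applied to Gaussian wave packets, gives $\mu\lesssim(R^2/N)\,d\y\,d\xi$. So $\mu$ has a bounded density $F(\y,\xi)$.

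\emph{Invariance.} Let $\mathbf X$ be a smooth vector field on $\overline\Omega$, tangent to the boundary and zero near the corners. Let $\Phi$ be its flow for time $1/R$, acting on $\x=R\y$. Then $\Phi(\x)=\x+\mathbf X(\y)+O(1/R)$. For smooth $\zeta$ define
\[
T\vv(\x,x_3)=\zeta(\x/R)\,\vv(\Phi(\x),x_3).
\]
This operator has the scalar symbol $\psi=\zeta(\y)e^{i\mathbf X(\y)\cdot\xi}$. Both $T$ and its adjoint preserve the domain of $\mathcal E$, for a free or a clamped rim. Every mode therefore satisfies $\mathcal E(T\uu,\uu)=\mathcal E(\uu,T^\dagger\uu)$, that is,
\[
(\mathsf C\,R[\nabla,T]\uu,\nabla\uu)-(\mathsf C\nabla\uu,R[\nabla,T^\dagger]\uu)=0 .
\]
By the chain rule these commutators involve only $\uu$ and $\nabla\uu$ at shifted points, with bounded coefficients. Their leading symbols are $\nabla_\y\psi$ and its conjugate. Average over the family with weights $g(\omega_n)$. The layer of width $\delta R$ contributes $O(\delta)$ in the limit. In the interior use (\ref{fam}) and the Hellmann--Feynman identity $(\nabla_\xi\mathcal A\,\U,\U)=\nabla_\xi\omega^2$, understood for forms. Letting $\delta\to0$ gives
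\[
\iint F\,g(\omega(\xi))\,\nabla_\xi\omega^2\cdot\nabla_\y\bigl[\zeta\,e^{i\mathbf X\cdot\xi}\bigr]\,d\y\,d\xi=0 .
\]

First take $\zeta$ supported in the interior, with $\mathbf X$ constant on its support. This yields $\xi\cdot\nabla_\y F=0$, so $F$ is constant along almost every chord. Next take $\zeta$ supported near a smooth piece of the boundary, with $\mathbf X$ an arbitrary constant multiple of the unit tangent there. Integrate along chords. Since $|\xi_{\rm normal}|\,d\xi=|\xi|\,d|\xi|\,d\xi_{\rm tangent}$, the incoming and outgoing values of $F$ agree for almost every boundary point, $|\xi|$ and $\xi_{\rm tangent}$. Thus $F$ is invariant under the billiard flow. By ergodicity it depends on $|\xi|$ alone.

\emph{Single modes.} The spectral representation of $\mathbf G^\infty$ identifies the leading term on the right of (\ref{QE}) with the mean of $\U\otimes\U^*e^{i\xi\cdot\rr}$ over the circle $|\xi|=k$, at $x_3=h$. By (\ref{fam}), the error in (\ref{QE}) therefore averages to zero over every family of $N\gtrsim R^2$ modes. Fix a window, a separation, a tensor component and $\epsilon>0$. The modes whose error exceeds $\epsilon$ must number $o(R^2)$, since otherwise they would form such a family. The same holds for errors below $-\epsilon$. A diagonal argument covers a countable dense set of windows and separations, and the elliptic estimates extend the result to all of them. This proves Theorem 2.

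\end{document}
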